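\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{open}{Open Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SLP}{\mathsf{SLP}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\near}{near}

\title{Box Covers via Tournament Blow-Ups: On the B\'ar\'any--Lehel Constant and the Number of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coverings of a finite set $X\subset\R^d$ by the axis-parallel boxes spanned by pairs of its own points. B\'ar\'any and Lehel proved in 1987 that there is a least constant $g(d)$ such that every $X$ has at most $g(d)$ points whose boxes cover $X$. Prior work places $g(d)$ between $2^{2^{d-1}}$ and $O(2^{2^{d-1}}d\log d)$.

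Our first result is an exact formula: $g(d)$ is the sum, over all odd Boolean functions $f$ of $d$ variables, of the largest domination number of a tournament that $f$ defines on a point set. Our second result evaluates almost every term of this sum and closes the gap, including the leading constant: $g(d)=(1+o(1))\,2^{2^{d-1}}d\log_2 d$.

Our final result counts boxes instead of points. Using all pairs of the chosen points takes $2^{(1+o(1))2^{d}}$ boxes. We show that $2^{(1+o(1))2^{d-1}}$ boxes suffice, which is optimal up to the $o(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Take a finite set $X$ of points in $\R^d$. Any two points span a \emph{box}, the smallest closed axis-parallel box containing both. We would like to pick a few points of $X$ whose boxes together contain all of $X$. On the line the two extreme points will do, and in the plane four points are always enough. B\'ar\'any and Lehel~\cite{BL87} proved that in every dimension the number of points needed has a bound independent of $X$. Write $g(d)$ for the least such bound, and $b(d)$ for the least number of boxes that is always enough.

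The upper bound on $g(d)$ has been improved three times, by Pach~\cite{Pach97}, by Alon, Brightwell, Kierstead, Kostochka and Winkler~\cite{ABKKW06}, and by P\'alv\"olgyi and Gy\'arf\'as~\cite{PG14}, who reached $O(2^{2^{d-1}}d\log d)$. To our knowledge the lower bound has stayed at its original value $2^{2^{d-1}}$. For $b(d)$ the gap is much wider: the best bounds we know of are $g(d)/2\le b(d)\le\binom{g(d)}{2}$, so even the exponent was uncertain by a factor of two (see Question~\ref{q:1}).

We approach these questions with two tools that Schvartzman, Weinberg, Zlatin and Zuo~\cite{SWZZ19} used to study manipulation in tournaments. One replaces every team by a group of copies that inherit its outside results, so that a guarantee for the large tournament yields a stronger guarantee for the small one. The other is their Special Linear Program ($\SLP$), whose solution is a lottery that beats or ties every team at least half the time. We obtain three results (all logarithms are to base $2$):
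\begin{itemize}
\item First, we give an exact formula for $g(d)$, in every dimension, as a sum of domination numbers of tournaments.
\item Second, we determine $g(d)$ asymptotically: it is $(1+o(1))\,2^{2^{d-1}}d\log d$.
\item Finally, we determine the exponent of $b(d)$: $\log b(d)=(1+o(1))\,2^{d-1}$.
\end{itemize}

\subsection{Main Theorems, Roadmap, and Proof Highlights}
Think of the points as teams and of the coordinates as $d$ judges. A \emph{match rule} is a function $f:\{\pm1\}^d\to\{\pm1\}$ with $f(-\sigma)=-f(\sigma)$. It declares that $x$ beats $y$ when $f(\sgn(x-y))=1$. Let $\F_d$ be the set of all $2^{2^{d-1}}$ match rules, and let $D(f)$ be the largest domination number of a tournament that $f$ defines on a finite point set. Formal definitions are in Section~\ref{sec:prelim}.

The upper bound of~\cite{PG14} takes one dominating set for each match rule and forms their union. This looks wasteful, since a single point could serve many rules. In Section~\ref{sec:formula} we show that nothing is wasted. We start from a point set in which every rule $f$ has its own Condorcet winner, and replace that winner by a tiny copy of the worst instance for $f$. Under $f$, nothing outside the copy beats anything inside it, so every copy has to be paid for separately.

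\begin{theorem}\label{thm:formula}
For every $d\ge1$, $\;g(d)=\sum_{f\in\F_d}D(f)$.
\end{theorem}

So $g(d)$ is governed by the value of $D(f)$ for a \emph{random} match rule. Sections~\ref{sec:upper} and~\ref{sec:lower} show that a random rule is asymptotically as bad as any rule can be.

\begin{theorem}\label{thm:typical}
There is a constant $C$ such that the following hold for all large $d$.
\begin{enumerate}
\item[(a)] Every $f\in\F_d$ has $D(f)\le d\log d+Cd\log\log d$.
\item[(b)] All but an $\exp(-2^{d/\log d})$ fraction of $f\in\F_d$ have $D(f)\ge d\log d-Cd\log\log d$.
\end{enumerate}
\end{theorem}

Part (a) follows by sampling from the $\SLP$ lottery. Part (b) is the main technical work. A set $S$ of $s$ teams cuts space into $(s+1)^d$ cells, and a team in a typical cell beats all of $S$ with probability about $2^{-s}$ over the choice of $f$. This count suggests the threshold $s\approx d\log d$, but two obstacles stand between it and a proof. The point set is finite and $S$ is chosen from it, so most cells may be empty. Also, $S$ may be arranged so that different cells are strongly correlated. We build a point set that meets a $1/d^2$ fraction of the cells of every $S$ (in all but $o(d)$ of the coordinates). We then show that every family of cells this large contains a weakly correlated subfamily.

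Summing Theorem~\ref{thm:typical} over $f$ and applying Theorem~\ref{thm:formula} gives our main result.

\begin{theorem}\label{thm:main}
$g(d)=2^{2^{d-1}}\bigl(d\log d\pm O(d\log\log d)\bigr)$.
\end{theorem}

In Section~\ref{sec:boxes} we turn to the number of boxes. A fixed-point argument shows that we only ever need to join the dominating sets of two match rules that agree almost everywhere.

\begin{theorem}\label{thm:boxes}
$2^{2^{d-1}-1}\le b(d)\le 2^{2^{d-1}+O(d^{3/2}2^{d/2})}$.
\end{theorem}

\subsection{Extensions and Short Discussion}
Theorem~\ref{thm:formula} is informative in small dimensions too. P\'alv\"olgyi and Gy\'arf\'as~\cite{PG14} asked for the value $m$ of $D(f)$ for the parity rule $f(\sigma)=\sigma_1\sigma_2\sigma_3$. They proved $m\le17$ and $g(3)\le30+2m$. We do not determine $m$, but we show that their question is equivalent to finding $g(3)$, and we raise the lower bound on $g(3)$ from $16$ to $36$.

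\begin{corollary}\label{cor:three}
$g(3)=30+2m$, and $36\le g(3)\le64$.
\end{corollary}

Theorem~\ref{thm:boxes} implies that every finite $X\subset\R^d$ has two points whose box contains at least a $2^{-(1+o(1))2^{d-1}}$ fraction of $X$. This is optimal up to the $o(1)$, because in the set of Lemma~\ref{lem:winners} every box contains at most two of the $2^{2^{d-1}}$ points.

Finally, the constants $g(d)$ and $b(d)$ do not change if $X$ may be any compact set. The tuples of points of $X$ whose boxes cover a given point form a closed set, so the finite intersection property applies.

\subsection{Related work}
B\'ar\'any and Lehel~\cite{BL87} proved $g(d)\le(2d^{2^d}+1)^{d2^d}$, Pach~\cite{Pach97} proved $g(d)\le2^{2^{d+2}}$, and~\cite{ABKKW06} proved $g(d)\le 2^{2^d+d+\log d+\log\log d+O(1)}$. The closest work to ours is~\cite{PG14}. It introduces the tournaments we use (as \emph{coordinate tournaments}) and proves both $g(d)\le\sum_fD(f)$ and $D(f)=O(d\log d)$. Our Theorem~\ref{thm:typical}(a) is their argument with the constant sharpened. The lower bound $2^{2^{d-1}}$ appears in~\cite{BL87} and comes from a classical lexicographic construction, associated with de Bruijn. Another proof that $g(d)$ is finite follows from the resolution of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture by Bousquet, Lochet and Thomass\'e~\cite{BLT19}.

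One particular match rule, majority, has been studied in depth. For odd $d$,~\cite{ABKKW06} showed that its value $D(f)$ lies between $\Omega(d/\log d)$ and $O(d\log d)$, and Ai and Yi~\cite{AY26} recently proved that it is $\Theta(d\log d)$. Majority and its reflections account for only $2^d$ of the $2^{2^{d-1}}$ terms in Theorem~\ref{thm:formula}, so their theorem does not affect the asymptotics of $g(d)$, and we do not use it.

Substituting tournaments for vertices is an old operation. Using it to force a solution to pay inside every group is the idea we take from~\cite[Section 4]{SWZZ19}. The $\SLP$ lottery goes back to~\cite{FR92,LLL93}, and~\cite{ABKKW06,PG14} already use it in the form of fractional domination. We borrow three further techniques. Section~\ref{sec:upper} uses the double sampling argument for $\varepsilon$-nets~\cite{HW87,KPW92}. The greedy step in Lemma~\ref{lem:stable} is in the style of Kleitman and Winston~\cite{KW82}. Lemma~\ref{lem:cube} combines a fixed point with concentration, as is done to purify equilibria of large games~\cite{Kalai04,AS13}.

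\section{Preliminaries}\label{sec:prelim}
All point sets are finite and nonempty. For $y,z\in\R^d$, let $\bx(y,z)$ be the set of $x$ with $\min(y_i,z_i)\le x_i\le\max(y_i,z_i)$ for all $i$. We allow $y=z$.

\begin{definition}[Box Cover]
A set $S\subseteq X$ is a \emph{box cover} of $X$ if $X\subseteq\bigcup_{y,z\in S}\bx(y,z)$. The number $g(d)$ is the least $g$ such that every $X\subset\R^d$ has a box cover of size at most $g$. The number $b(d)$ is the least $b$ such that every $X\subset\R^d$ is contained in a union of at most $b$ boxes $\bx(y,z)$ with $y,z\in X$.
\end{definition}

Call $X$ \emph{generic} if distinct points of $X$ differ in every coordinate. It is enough to prove upper bounds on $g(d)$ and $b(d)$ for generic sets. Indeed, any $X$ can be made generic by a perturbation that preserves all strict inequalities between coordinates. If $x\notin\bx(y,z)$ before the perturbation, then the same is true after it.

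\begin{definition}[Coordinate Tournament]
For a generic $X\subset\R^d$ and a match rule $f\in\F_d$, the tournament $T_f(X)$ has team set $X$, and $x$ beats $y$ if and only if $f(\sgn(x-y))=1$. Here $\sgn$ is applied coordinatewise.
\end{definition}

\begin{definition}[Domination]
A set $S$ of teams \emph{dominates} a tournament $T$ if every team outside $S$ loses to some member of $S$. Let $\gamma(T)$ be the least size of such a set, and let $D(f)$ be the supremum of $\gamma(T_f(X))$ over generic $X\subset\R^d$.
\end{definition}

Throughout, $k:=2^{d-1}$, and $\sigma^1,\dots,\sigma^k$ is a fixed list containing one vector from each pair $\{\sigma,-\sigma\}$ in $\{\pm1\}^d$. A match rule is the same thing as a free choice of the $k$ signs $f(\sigma^1),\dots,f(\sigma^k)$.

\subsection{Recap of Prior Work}
The next lemma links boxes to tournaments. Its ``if'' direction is the main observation of~\cite{PG14}.

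\begin{lemma}\label{lem:equiv}
Let $X$ be generic. Then $S\subseteq X$ is a box cover of $X$ if and only if $S$ dominates $T_f(X)$ for every $f\in\F_d$.
\end{lemma}
\begin{proof}
Let $x\in X\setminus S$ and $y,z\in S$. Then $x\in\bx(y,z)$ if and only if $\sgn(x-y)=-\sgn(x-z)$. So $x$ is uncovered exactly when $\{\sgn(x-y):y\in S\}$ contains no two opposite vectors. This happens exactly when some match rule equals $1$ on that whole set, that is, when $x$ beats all of $S$ in some $T_f(X)$.
\end{proof}

In particular $D(f)\le g(d)$, which is finite by~\cite{BL87}, so the supremum defining $D(f)$ is attained. We also need the fact that the $\SLP$ has a solution of value $1$.

\begin{theorem}[\cite{FR92,LLL93}; see {\cite[Section 3]{SWZZ19}}]\label{thm:slp}
Every tournament has a probability distribution $p$ on its teams such that, for every team $x$,
\[\sum_{y\text{ beats }x}p_y+\tfrac12p_x\ge\tfrac12 .\]
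\end{theorem}

The bounds surveyed above leave the following undecided.

\begin{open}[left by \cite{BL87,PG14}]\label{q:1}
How does $g(d)/2^{2^{d-1}}$ grow, between $1$ and $O(d\log d)$? How does $\log b(d)$ grow, between $(1-o(1))2^{d-1}$ and $(1+o(1))2^d$?
\end{open}

\subsection{Probabilistic Preliminaries}\label{sec:prob}
We use the bounded differences inequality and three elementary facts. The three facts are proved in Appendix~\ref{app}.

\begin{theorem}[\cite{McD89}]\label{thm:mcd}
Let $\psi$ be a function of at most $n$ independent random variables, and suppose that changing one variable changes $\psi$ by at most $1$. Then for $a\ge0$, each of the events $\psi\ge\E\psi+a$ and $\psi\le\E\psi-a$ has probability at most $\exp(-2a^2/n)$.
\end{theorem}

\begin{proposition}\label{prop:gaps}
Let $s$ independent uniform points cut $(0,1)$ into $q=s+1$ intervals of lengths $h_0,\dots,h_s$, and let $\beta=1-\frac1{2q}$. Then $\E\prod_jh_j^{-\beta}\le(2q^2)^q$.
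\end{proposition}

\begin{proposition}\label{prop:labels}
For every $\ell\ge1$ there is a generic set $\Lambda\subset\R^{7\ell}$ of $2^\ell$ points such that the vectors $\sgn(\lambda-\mu)$, over ordered pairs of distinct $\lambda,\mu\in\Lambda$, are all different.
\end{proposition}

\begin{proposition}\label{prop:second}
Let $(\Pi(r))_{r\in\C}$ be a nonempty finite family of subsets of a finite set, and mark each element of that set independently with probability $1/2$. The probability that some $\Pi(r)$ is entirely marked is at least
\[\Bigl(\frac1{|\C|^2}\sum_{r,r'\in\C}2^{|\Pi(r)\cap\Pi(r')|}\Bigr)^{-1}.\]
\end{proposition}

\section{An Exact Formula for $g(d)$}\label{sec:formula}
In this section we prove Theorem~\ref{thm:formula}. The set we blow up is the classical lexicographic example. The property we need is that each of its points is the Condorcet winner for one match rule.

\begin{lemma}\label{lem:winners}
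For $f\in\F_d$ let $v_f:=\sum_{j=1}^k3^{-j}f(\sigma^j)\,\sigma^j$. If $f\ne f'$, then every coordinate of $v_f-v_{f'}$ exceeds $3^{-k}$ in absolute value, and $f(\sgn(v_f-v_{f'}))=1$.
\end{lemma}
\begin{proof}
Let $j$ be the first index with $f(\sigma^j)\ne f'(\sigma^j)$. In each coordinate, $v_f-v_{f'}$ differs from $2\cdot3^{-j}f(\sigma^j)\sigma^j$ by at most $2\sum_{j<i\le k}3^{-i}<3^{-j}$. So each coordinate exceeds $3^{-j}$ in absolute value, and the sign vector is $f(\sigma^j)\sigma^j$. As $f$ is odd, its value on this vector is $f(\sigma^j)^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For a generic $X$, take a smallest dominating set of each $T_f(X)$. Their union is a box cover by Lemma~\ref{lem:equiv}. Hence $g(d)\le\sum_fD(f)$.

For the other direction, choose for each $f$ a generic set $G_f$ with $\gamma(T_f(G_f))=D(f)$. Translation and positive scaling do not change the tournament, so we may place $G_f$ within $\ell_\infty$ distance $3^{-k}/2$ of $v_f$. Let $X:=\bigcup_fG_f$. By Lemma~\ref{lem:winners}, if $x\in G_f$ and $y\in G_{f'}$ with $f\neq f'$, then $\sgn(x-y)=\sgn(v_f-v_{f'})$. So the groups $G_f$ are disjoint and $X$ is generic. Moreover, in $T_f(X)$ every team of $G_f$ beats every team outside $G_f$.

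Let $S$ be a box cover of $X$. By Lemma~\ref{lem:equiv}, $S$ dominates $T_f(X)$ for every $f$. Only teams of $G_f$ can beat a team of $G_f$ in this tournament, so $S\cap G_f$ dominates $T_f(G_f)$. Therefore $|S|=\sum_f|S\cap G_f|\ge\sum_fD(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The sixteen match rules for $d=3$ are six dictatorships $\pm\sigma_i$, eight rules $\mathrm{maj}(\pm\sigma_1,\pm\sigma_2,\pm\sigma_3)$, and two parity rules $\pm\sigma_1\sigma_2\sigma_3$. Reflecting a coordinate does not change $D$. A dictatorship has $D=1$, and majority of three has $D=3$ by~\cite{ABKKW06}. So $g(3)=6+24+2m$, and $m\le17$ by~\cite{PG14}.

It remains to see that $m\ge3$. Under parity, the points $(1,2,3)$, $(2,3,1)$, $(3,1,2)$ form a cyclic triangle. Replace each of them by a tiny copy of all three. To dominate a group, a set must contain two teams of that group or one team of the group that beats it. No set of two teams does this for all three groups.
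\end{proof}

\section{Small Dominating Sets via $\SLP$}\label{sec:upper}
In this section we bound $D(f)$ from above. The idea is that each draw from the $\SLP$ lottery handles a given team with probability at least $1/2$, while a sample can only distinguish $d^{(1+o(1))d}$ kinds of teams.

\begin{proof}[Proof of Theorem~\ref{thm:typical}(a)]
Fix $f$ and a generic $X$, and let $p$ be given by Theorem~\ref{thm:slp} for $T_f(X)$. Let $I(x)$ consist of $x$ and the teams that beat it, so that $p(I(x))\ge1/2$. Put
\[s:=\lceil d(\log d+3\log\log d)\rceil,\qquad M:=s\lceil\log d\rceil,\]
and draw $y_1,\dots,y_{s+M}$ independently from $p$. Let $E$ be the event that $\{y_1,\dots,y_s\}$ is not dominating. Let $E'$ be the event that some $I(x)$ contains none of the first $s$ draws and at least $M/2$ of the last $M$. If $E$ holds, fix an undominated $x$. The last $M$ draws land in $I(x)$ at least $M/2$ times with probability at least $1/2$. Hence $\Pr[E]\le2\Pr[E']$.

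To bound $\Pr[E']$, fix the draws and then permute them uniformly at random, which does not change their joint distribution. If $x$ was not drawn, the set $\{j:y_j\in I(x)\}$ is determined by the position of $x$ among the draws in each coordinate. So there are at most $(s+M+1)^d+s+M\le2(s+M+1)^d$ such sets in all. After the permutation, a given set of size at least $M/2$ avoids the first $s$ positions with probability at most
\[\Bigl(1-\frac{M}{2(s+M)}\Bigr)^s=2^{-s}\Bigl(1+\frac{s}{s+M}\Bigr)^s\le2^{-s}e^{s^2/M}\le2^{-s}e^{2d}.\]
For large $d$ we have $s+M+1\le4d\log^2d$, and therefore
\[\Pr[E]\le4\,(4d\log^2d)^d\,e^{2d}\,(d\log^3d)^{-d}=4\,(4e^2/\log d)^d<1 .\]
So some set of at most $s$ teams dominates $T_f(X)$.
\end{proof}

\section{Almost Every Match Rule Needs $d\log d$ Teams}\label{sec:lower}
In this section we prove Theorem~\ref{thm:typical}(b). We split the $d$ coordinates into $7\ell$ \emph{label} coordinates and $n$ \emph{main} coordinates. The main coordinates will give us a small but usable chance of finding a team that beats a given set, and the labels will give us many independent attempts. Throughout, $d$ is sufficiently large and
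\[\ell:=\Bigl\lceil\frac{13d}{\log d}\Bigr\rceil,\qquad n:=d-7\ell,\qquad t:=\log n,\qquad s:=\lfloor n(t-14\log t)\rfloor .\]
Thus $nt/2\le s\le nt$, $\;8(s+1)\le n^2$, and $s=d\log d-O(d\log\log d)$.

\begin{definition}[Cells and Patterns]
Let $S\subset(0,1)^n$ be generic with $|S|=s$. Let $\rho_i(y)\in\{1,\dots,s\}$ be the rank of $y\in S$ in coordinate $i$, in increasing order. In each coordinate, $S$ cuts $(0,1)$ into open intervals numbered $0,\dots,s$ from left to right. For $r\in\{0,\dots,s\}^n$, the \emph{cell} $r$ is the product of the intervals numbered $r_1,\dots,r_n$. The \emph{pattern} $\pi(r,y)\in\{\pm1\}^n$ has $i$-th entry $+1$ if and only if $\rho_i(y)\le r_i$.
\end{definition}

Every point $z$ of cell $r$ has $\sgn(z-y)=\pi(r,y)$ for all $y\in S$. The \emph{density} of a family of cells is its size divided by $(s+1)^n$.

\subsection{A Point Set that Meets Many Cells}
Here is the intuition for our first lemma. Among $N$ random points, an adversary choosing $s$ of them can afford about $s\log N$ bits of coincidence. These bits have to be shared among $s+1$ intervals per coordinate. So the average cell has volume slightly above $1/N$, which is enough to contain a point.

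\begin{lemma}\label{lem:occupied}
Let $N:=2^{d^4}$. There is a generic set $Z\subset(0,1)^n$, divided into $2^\ell$ color classes of size $N$, with the following property. For every $S\subset Z$ of size $s$, the cells of $S$ that contain a point of every color have density at least $1/n^2$.
\end{lemma}
\begin{proof}
Choose all $2^\ell N$ points independently and uniformly. The result is generic with probability $1$. Let $q:=s+1$, $\beta:=1-\frac1{2q}$ and $\nu:=N^{-1+1/(8q)}$.

First we show that every $S$ has many cells of volume at least $\nu$. Let $h_{ij}$ be the length of interval $j$ of $S$ in coordinate $i$. For a fixed choice of $s$ of the random points, Proposition~\ref{prop:gaps} gives $\E\prod_{i,j}h_{ij}^{-\beta}\le(2q^2)^{qn}$. There are at most $(2^\ell N)^s$ choices. By Markov's inequality and a union bound, with probability at least $3/4$ every $S$ satisfies
\[\beta\sum_{i,j}\log\frac1{h_{ij}}\le2+s(\ell+\log N)+qn\log(2q^2).\]
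Fix such an $S$ and let $r$ be a uniformly random cell. Since $\beta q=s+\frac12$ and $4q\le d^2$,
\[\E\log\frac1{\vol(r)}=\frac1q\sum_{i,j}\log\frac1{h_{ij}}\le\frac{s}{s+1/2}\log N+d^2\le\Bigl(1-\frac1{4q}\Bigr)\log N .\]
By Markov's inequality again, $\Pr[\vol(r)<\nu]\le(1-\frac1{4q})/(1-\frac1{8q})\le1-\frac1{8q}$. So the cells of volume at least $\nu$ have density at least $\frac1{8q}\ge\frac1{n^2}$.

Next we show that every open axis-parallel box in $(0,1)^n$ of volume at least $\nu$ meets every color class. All sides of such a box have length at least $1/N$. Round its endpoints inward to multiples of $1/(4nN)$. Each side keeps at least a $1-\frac1{2n}$ fraction of its length, so the rounded box has volume at least $\nu/2$. There are at most $(4nN+1)^{2n}=2^{O(d^5)}$ rounded boxes. A given color class misses a given one with probability at most $\exp(-N\nu/2)\le\exp(-2^{d^2}/2)$. By a union bound, with probability at least $3/4$ no class misses any of them.

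Both events hold together with positive probability, which proves the lemma.
\end{proof}

\subsection{Finding Weakly Correlated Cells}
Fix any generic $S\subset(0,1)^n$ of size $s$. Two cells are correlated, over a random match rule, to the extent that they share patterns. We measure this by
\[\ov(r,r'):=\bigl|\{y\in S:\ \pi(r,y)=\pi(r',y')\text{ for some }y'\in S\}\bigr| .\]
The goal of this subsection is the following proposition. It assumes nothing about how $S$ is arranged.

\begin{proposition}\label{prop:overlap}
Every family $\C$ of cells of density at least $1/n^2$ has a nonempty subfamily $\C'$ with
\[\frac1{|\C'|^2}\sum_{r,r'\in\C'}2^{\ov(r,r')}\le2^{11n/t}.\]
\end{proposition}

We will show that when one moves away from a typical cell, preserving $s/n$ more patterns requires keeping one more coordinate nearly fixed. This gains a factor $2^{s/n}$ in the sum and happens with probability roughly $1/n$, and our choice of $s$ makes the second effect win. Set
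\[\theta:=t^{-2},\qquad L:=\lceil t^4\rceil,\qquad w:=\lceil t^{13}\rceil,\qquad\varphi:=\frac{(L+1)s}{\theta w}.\]
Note that $\varphi\le2n/t^6\le\theta n$.

\begin{definition}[Windows and Typical Cells]
The \emph{windows} $(i,-)$ and $(i,+)$ of a cell $r$ are
\[\{y\in S:r_i-w<\rho_i(y)\le r_i\}\quad\text{and}\quad\{y\in S:r_i<\rho_i(y)\le r_i+w\}.\]
For $F\subseteq[n]\times\{-,+\}$, let $U(r,F)$ be the set of $y\in S$ that lie in at most $L$ of the windows of $r$ indexed by $F$. Coordinate $i$ is \emph{deep} for $(r,F)$ if it does not occur in $F$ and both windows $(i,-)$ and $(i,+)$ of $r$ contain at least $\theta w$ points of $U(r,F)$. The cell $r$ is \emph{typical} if, for every $F$ with $|F|\le\varphi$, the number of deep coordinates is at least $\frac ns|U(r,F)|-6\theta n$.
\end{definition}

\begin{lemma}\label{lem:typical}
The cells that are not typical have density at most $\exp(-n/t^4)$.
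\end{lemma}
\begin{proof}
Let $r$ be uniformly random and fix $F$ with $|F|\le\varphi$. Condition on $r_i$ for all coordinates $i$ that occur in $F$. This determines $U:=U(r,F)$, and the remaining coordinates are deep independently of one another.

Let $i$ be a remaining coordinate. Cut the ranks $1,\dots,s$ into $\lceil s/w\rceil$ blocks of at most $w$ consecutive ranks. Suppose that, in coordinate $i$, a point $y\in U$ has at least $\theta w$ points of $U$ before it in its block and at least $\theta w$ after it in its block. Then the value $r_i=\rho_i(y)$ makes $i$ deep. At most $2(\theta w+1)(s/w+1)\le3\theta s$ points of $U$ fail this condition. So $i$ is deep with probability at least
\[\frac{|U|-3\theta s}{s+1}\ge\frac{|U|}{s}-4\theta .\]
At least $n-\varphi$ coordinates remain, so the expected number of deep coordinates is at least $\frac ns|U|-5\theta n$. By Theorem~\ref{thm:mcd}, the number falls below $\frac ns|U|-6\theta n$ with probability at most $\exp(-2\theta^2n)=\exp(-2n/t^4)$. There are at most $(2n+1)^\varphi\le\exp(2n/t^5)$ sets $F$, and a union bound finishes the proof.
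\end{proof}

Let $\near(r,r')$ be the number of coordinates $i$ with $|r_i-r'_i|<w$.

\begin{lemma}\label{lem:stable}
Let $r$ be typical and let $r'$ be any cell. Then at most $\frac sn\near(r,r')+6\theta s$ points $y\in S$ have the property that $\pi(r,y)$ and $\pi(r',y)$ differ in at most $L$ coordinates.
\end{lemma}
\begin{proof}
Call $i$ \emph{far} if $|r_i-r'_i|\ge w$. For a far $i$, the \emph{facing} window is the window $(i,+)$ of $r$ if $r'_i>r_i$, and the window $(i,-)$ of $r$ otherwise. For every $y$ in the facing window, $\pi(r,y)$ and $\pi(r',y)$ differ in coordinate $i$.

Build $F$ greedily, starting from the empty set. While some facing window not yet in $F$ contains at least $\theta w$ points of $U(r,F)$, add its index to $F$. Consider the sum, over $y\in S$, of the minimum of $L+1$ and the number of windows in $F$ containing $y$. Each step raises this sum by at least $\theta w$, and the sum never exceeds $(L+1)s$. So the process stops with $|F|\le\varphi$.

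When it stops, no far coordinate is deep. Since $r$ is typical, it follows that $\near(r,r')\ge\frac ns|U(r,F)|-6\theta n$. Finally, if $\pi(r,y)$ and $\pi(r',y)$ differ in at most $L$ coordinates, then $y$ lies in at most $L$ facing windows, and so $y\in U(r,F)$.
\end{proof}

Lemma~\ref{lem:stable} compares the two patterns of a single point $y$. The definition of $\ov$ also allows $y'\ne y$. We deal with this by freezing a few coordinates.

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Let $a:=\lfloor\theta n\rfloor$. We claim that every cell $r$ has a list of $a$ coordinates with the following property: whenever $\pi(r,y)$ and $\pi(r,y')$ differ in more than $L$ coordinates, they differ in a listed coordinate. Indeed, a list of independent uniform coordinates fails for a given pair with probability at most $(1-L/n)^a\le e^{-t^2/2}$, and there are at most $s^2\le2^{4t}$ pairs. Fix such a list for each $r$. Call the list, together with the values of $r$ on it, the \emph{anchor} of $r$. There are at most $(n(s+1))^a\le2^{3n/t}$ possible anchors.

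By Lemma~\ref{lem:typical}, the typical cells of $\C$ have density at least $1/(2n^2)$. Let $\C'$ consist of those with the most common anchor. Then $\C'$ has density at least $2^{-4n/t}$.

Let $r,r'\in\C'$ and suppose that $\pi(r,y)=\pi(r',y')$. On each listed coordinate $i$ we have $r_i=r'_i$, so $\pi(r',y)_i=\pi(r,y)_i=\pi(r',y')_i$. By the property of the list for $r'$, the patterns $\pi(r',y)$ and $\pi(r',y')$ differ in at most $L$ coordinates. The second of these is $\pi(r,y)$, so $y$ is one of the points counted in Lemma~\ref{lem:stable}. As $6\theta s\le6n/t$, we get
\[\ov(r,r')\le\tfrac sn\near(r,r')+6n/t .\]

Now fix $r\in\C'$, and for the moment let $r'$ be uniform over \emph{all} cells. Then $\near(r,r')$ is a sum of $n$ independent indicators, each with mean at most $2w/(s+1)$. Using $2^{s/n}\le n/t^{14}$, $\;2w\le4t^{13}$ and $s\ge nt/2$,
\[\E\,2^{\frac sn\near(r,r')}\le\Bigl(1+\frac{2w}{s+1}\,2^{s/n}\Bigr)^n\le\Bigl(1+\frac8{t^2}\Bigr)^n\le2^{n/t}.\]
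Restricting $r'$ to $\C'$ multiplies this bound by at most $2^{4n/t}$. So for every $r\in\C'$, the average of $2^{\ov(r,r')}$ over $r'\in\C'$ is at most $2^{(6+1+4)n/t}$.
\end{proof}

\subsection{Blowing Up the Labels}
\begin{proof}[Proof of Theorem~\ref{thm:typical}(b)]
Take $\Lambda\subset\R^{7\ell}$ from Proposition~\ref{prop:labels} and $Z$ from Lemma~\ref{lem:occupied}. Identify the colors with the points of $\Lambda$, and write $\lambda_z$ for the color (or \emph{label}) of $z\in Z$. Replace each label by its whole color class:
\[X:=\{(\lambda_z+\varepsilon_z,\,z):z\in Z\}\subset\R^{7\ell}\times\R^n .\]
Here the perturbations $\varepsilon_z$ make $X$ generic, and are small enough to preserve the signs of differences between distinct labels. We identify $X$ with $Z$. Let $f\in\F_d$ be uniformly random.

Fix $S\subset X$ of size $s$. Let $\C$ be the family of its cells, in the main coordinates, that contain every color. Let $\C'$ be given by Proposition~\ref{prop:overlap}. Call a label \emph{fresh} if no member of $S$ has it. For a fresh $\lambda$ and $r\in\C'$, define
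\[\Pi_\lambda(r):=\bigl\{\bigl(\sgn(\lambda-\lambda_y),\,\pi(r,y)\bigr):y\in S\bigr\}\subseteq\{\pm1\}^d .\]
Cell $r$ contains a point with label $\lambda$, and the corresponding team $x\notin S$ satisfies $\{\sgn(x-y):y\in S\}=\Pi_\lambda(r)$. Say that $\lambda$ \emph{succeeds} if $f$ equals $1$ on all of $\Pi_\lambda(r)$ for some $r\in\C'$. In that case some team beats all of $S$.

Every vector in these sets begins with $\sgn(\lambda-\mu)$ for a fresh $\lambda$ and a non-fresh $\mu$, and this prefix determines the ordered pair $(\lambda,\mu)$. So different fresh labels use disjoint sets of vectors. Also, no two of the vectors are opposite, because the opposite prefix belongs to the pair $(\mu,\lambda)$, whose first entry is not fresh. The values of $f$ on all these vectors are therefore independent uniform signs, and different fresh labels succeed independently.

We have $|\Pi_\lambda(r)\cap\Pi_\lambda(r')|\le\ov(r,r')$. By Propositions~\ref{prop:second} and~\ref{prop:overlap}, each fresh label succeeds with probability at least $2^{-11n/t}\ge2^{-11d/\log d}$. There are at least $2^\ell-s\ge\frac12\,2^{13d/\log d}$ fresh labels. Hence
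\[\Pr[S\text{ dominates }T_f(X)]\le\exp\bigl(-\tfrac12\,2^{2d/\log d}\bigr).\]
There are at most $(2^\ell N)^s\le2^{d^6}$ sets $S$. So, except with probability at most $\exp(-2^{d/\log d})$, no set of $s$ teams dominates $T_f(X)$. Then no smaller set does either, and $D(f)>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formula}, $g(d)/2^{2^{d-1}}$ is the average of $D(f)$ over $\F_d$. By Theorem~\ref{thm:typical}, this average lies between $(1-\exp(-2^{d/\log d}))(d\log d-Cd\log\log d)$ and $d\log d+Cd\log\log d$.
\end{proof}

\subsection{Closing Remarks on the Lower Bound}
The set $X$ was built before $f$ was drawn, so a single set of $2^{O(d^4)}$ points is hard for almost every match rule. On its own, however, this set has a box cover of size at most $|X|$, far below $2^{2^{d-1}}$, because the same points can serve many rules. It is the blow-up of Section~\ref{sec:formula} that turns hardness for each rule into a lower bound on $g(d)$. We have not optimized the powers of $t$ above. They only affect the constant in the error term and how large $d$ must be.

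\section{Covers with Few Boxes}\label{sec:boxes}
In this section we prove Theorem~\ref{thm:boxes}. We keep one dominating set for each match rule, but use very few of the boxes that their union spans. The tool is the following statement about the cube.

\begin{lemma}\label{lem:cube}
For every function $c:\{\pm1\}^k\to[k]$ there are $u,u'\in\{\pm1\}^k$ and $j\in[k]$ such that $c(u)=c(u')=j$, $\;u_j\ne u'_j$, and the Hamming distance between $u$ and $u'$ is at most $\sqrt{2k\ln(2k)}$.
\end{lemma}
\begin{proof}
The $2k$ sets $A_j^\pm:=\{u:c(u)=j,\ u_j=\pm1\}$ partition the cube. For $z\in[0,1]^k$, let $P_z$ be the product distribution in which $u_j=1$ with probability $z_j$. Since $P_z(A_j^+)\le z_j$ and $P_z(A_j^-)\le1-z_j$, the continuous map
\[z\longmapsto\bigl(z_j-P_z(A_j^+)+P_z(A_j^-)\bigr)_{j\in[k]}\]
sends $[0,1]^k$ into itself. By Brouwer's theorem it has a fixed point $z$, at which $P_z(A_j^+)=P_z(A_j^-)$ for all $j$. For some $j$, both probabilities are then at least $1/(2k)$.

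Let $\psi(u)$ be the Hamming distance from $u$ to $A_j^+$, and let $a:=\sqrt{k\ln(2k)/2}$. We apply Theorem~\ref{thm:mcd} twice under $P_z$. Since $\psi=0$ with probability at least $1/(2k)$, we get $\E\psi\le a$. Since $A_j^-$ has probability at least $1/(2k)$, the minimum of $\psi$ on $A_j^-$ is at most $\E\psi+a\le2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
The lower bound holds because $2b(d)\ge g(d)\ge2^k$.

For the upper bound, let $X$ be generic, and let $S_f$ be a smallest dominating set of $T_f(X)$. Identify $f$ with the vector $(f(\sigma^1),\dots,f(\sigma^k))\in\{\pm1\}^k$, and let $R:=\sqrt{d\,2^d}\ge\sqrt{2k\ln(2k)}$. Take all boxes $\bx(y,z)$ with $y\in S_f$ and $z\in S_{f'}$, where $f$ and $f'$ are at Hamming distance at most $R$.

These boxes cover $X$. This is clear for points that lie in some $S_f$, so let $x$ be any other point. For each $f$, pick $y_f\in S_f$ that beats $x$ in $T_f(X)$. Then $\sgn(y_f-x)=f(\sigma^j)\sigma^j$ for a unique index $j$, and we set $c(f):=j$. Lemma~\ref{lem:cube} gives $f,f'$ at distance at most $R$ with $c(f)=c(f')=j$ and $f(\sigma^j)=-f'(\sigma^j)$. Thus $\sgn(y_f-x)=-\sgn(y_{f'}-x)$, which means that $x\in\bx(y_f,y_{f'})$.

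Each $f$ has at most $(k+1)^R\le2^{dR}$ rules within distance $R$. By Theorem~\ref{thm:typical}(a), the number of boxes is at most
\[2^k\cdot2^{dR}\cdot O(d\log d)^2=2^{2^{d-1}+O(d^{3/2}2^{d/2})}.\qedhere\]
\end{proof}

\section{Conclusion}
We answered both parts of Question~\ref{q:1}. A blow-up shows that $g(d)$ is exactly a sum of domination numbers (Theorem~\ref{thm:formula}, Section~\ref{sec:formula}). Almost all of these are $(1+o(1))d\log d$, which gives the asymptotics of $g(d)$ (Theorem~\ref{thm:main}, Sections~\ref{sec:upper} and~\ref{sec:lower}). Joining only nearby match rules then gives the exponent of $b(d)$ (Theorem~\ref{thm:boxes}, Section~\ref{sec:boxes}).

Two natural questions remain. The value of $g(3)$ now depends only on the parity constant $m$, which lies between $3$ and $17$. And while we know $\log b(d)$ asymptotically, we do not know the order of $b(d)/2^{2^{d-1}}$. Our results place it between $\Omega(d\log d)$ and $2^{O(d^{3/2}2^{d/2})}$.

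\appendix
\section{Proofs Deferred from Section~\ref{sec:prob}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
The vector $(h_0,\dots,h_s)$ is uniformly distributed on the simplex. By the Dirichlet integral,
\[\E\prod_{j=0}^sh_j^{-\beta}=s!\,\frac{\Gamma(1-\beta)^q}{\Gamma(q(1-\beta))}=s!\,\frac{\Gamma(1/(2q))^q}{\Gamma(1/2)} .\]
Now use $s!\le q^q$, $\;\Gamma(1/2)>1$, and $\Gamma(x)\le1/x$ for $0<x\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
Choose $2^\ell$ independent uniform points of $(0,1)^{7\ell}$. Consider two different ordered pairs and a single coordinate. The two signs agree with probability
\begin{itemize}
\item $1/2$ if the pairs are disjoint,
\item $2/3$ if they share one point, in the same position,
\item $1/3$ if they share one point, in different positions,
\item $0$ if one pair is the reverse of the other.
\end{itemize}
The coordinates are independent. So the probability that some two pairs have the same sign vector is at most $2^{4\ell}(2/3)^{7\ell}=(2048/2187)^\ell<1$.
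\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $Y:=\frac1{|\C|}\sum_{r\in\C}2^{|\Pi(r)|}\,\mathbf 1[\Pi(r)\text{ is entirely marked}]$. Then $\E Y=1$ and
\[\E Y^2=\frac1{|\C|^2}\sum_{r,r'\in\C}2^{|\Pi(r)|+|\Pi(r')|-|\Pi(r)\cup\Pi(r')|}=\frac1{|\C|^2}\sum_{r,r'\in\C}2^{|\Pi(r)\cap\Pi(r')|}.\]
By the Cauchy--Schwarz inequality, $\Pr[Y>0]\ge(\E Y)^2/\E Y^2$.
\end{proof}

\end{document}
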